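# Sharp thresholds between extinction and invasion for bistable competition and cooperative systems in $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Lotka–Volterra system with strong competition, we prove that the transition from extinction to invasion along a monotone family of localized data occurs at a single parameter value. This holds in every dimension and for all diffusion rates, without symmetry or compact support. The proof applies to irreducible cooperative systems of any size. For the scalar bistable equation in dimension $N\ge2$, it gives sharpness for non-radial data with arbitrarily slow decay. It also gives a sharp threshold for the Du–Lin free boundary model with strong competition.

## 1. Introduction

Consider an invader $u$ and a native species $v$ satisfying
$$u_t=\Delta u+u(1-u-av),\qquad v_t=d\Delta v+rv(1-v-bu)\qquad\text{in }(0,\infty)\times\mathbb R^N, \tag{1}$$
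with $d,r>0$ and $a,b>1$. Initial data are bounded, measurable and nonnegative. The system preserves the order
$$(u,v)\preceq(\tilde u,\tilde v)\iff u\le\tilde u,\ v\ge\tilde v.$$
*Extinction* means that $u\to0$ uniformly and $v\to1$ locally uniformly as $t\to\infty$. *Invasion* means that $(u,v)\to(1,0)$ locally uniformly.

By Gardner [11] and Kan-on [14], (1) has a planar wave $(U,V)(x\cdot e-c_*t)$ with $U'<0<V'$, equal to $(1,0)$ at $-\infty$ and $(0,1)$ at $+\infty$. Its speed $c_*$ is unique.

A *monotone family* of data is a nondecreasing, injective, $L^1_{\rm loc}$-continuous family indexed by $\lambda\ge0$. It has a *sharp threshold* if there is $\lambda^*\in[0,\infty]$ such that extinction occurs for $\lambda<\lambda^*$, invasion occurs for $\lambda>\lambda^*$, and neither occurs at $\lambda^*$ when $0<\lambda^*<\infty$.

### Previous results

For scalar equations, the question of sharpness goes back to Kanel'. It has been answered in the following cases:

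- $N=1$: indicator functions (Zlatoš [21]), compactly supported data (Du–Matano [7]), and data tending to zero at infinity (Matano–Poláčik [16]).
- $N\ge2$: compactly supported data (Poláčik [19]) and radially decreasing data (Muratov–Zhong [17]).

Muratov and Zhong list non-symmetric data without fast decay as an open case. See [1] for a recent account.

For (1) with $c_*>0$, sufficiently large data invade. Speeds and profiles of successful invasions are studied by Carrère [3], Peng–Wu–Zhou [18] and Guo [12]. To my knowledge, no sharp threshold theorem was known for (1), even when $N=1$. The zero-number and energy methods of the scalar theory are not available for it.

For the free boundary version, Du and Lin [5] treated superior and inferior invaders, and Wang–Nie–Du [20] treated weak competition. Neither covers strong competition. The scalar bistable free boundary problem on the line was treated by Du–Lou [6].

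### New results

We use either of two hypotheses on the data.

**(A)** There is a point $(\alpha,\beta)$ in the basin of attraction of $(0,1)$ for the kinetic ODE of (1) such that $u_0\le\alpha$ and $v_0\ge\beta$ outside a ball.

**(B)** $dr>1$, $u_0$ has compact support, and $v_0\not\equiv0$.

Hypothesis (A) holds whenever $u_0\to0$ and $\liminf v_0>0$ at infinity. Hypothesis (B) allows both species to be compactly supported, with $v$ the faster one.

**Theorem 1.** *Let $N\ge1$.*

1. *Suppose $c_*>0$. Let $(u_0^-,v_0^-)\preceq(u_0^+,v_0^+)$ be distinct data satisfying (A) or (B). Then the lower solution goes extinct or the upper one invades. Every monotone family of such data has a sharp threshold.*
2. *A threshold solution satisfies $\liminf_{t\to\infty}\|u(t)\|_\infty>0$. If $v_0\le1$ and $u_0$, $1-v_0$ have compact support, then it also satisfies $(u,v)\to(0,1)$ as $|x|\to\infty$, uniformly in $t\ge1$.*
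3. *If $c_*\le0$, including the balanced case $c_*=0$, every solution satisfying (A) goes extinct.*

Next consider
$$W_t=D\Delta W+F(W),\qquad D=\operatorname{diag}(d_1,\dots,d_m),\quad d_i>0,\quad F\in C^2(\mathbb R^m;\mathbb R^m). \tag{2}$$
Vector inequalities are componentwise, $\ll$ means strict inequality in every component, and $\mathbf 1=(1,\dots,1)$. A matrix $A$ is *cooperative* if its off-diagonal entries are nonnegative. We write $\operatorname{spb}A$ for the largest real part of its eigenvalues. Every $1\times1$ matrix counts as irreducible.

**Theorem 2.** *Let $M\gg0$ and $F(M)\le0=F(0)$. Suppose that $F'$ is cooperative and irreducible on the box $[0,M]$, and that $\operatorname{spb}F'(0)<0$. Let $W_0^-\le W_0^+$ be distinct data with values in $[0,M]$. Suppose $W_0^+\le w_0$ outside a ball, where $w_0\in[0,M]$ is attracted to $0$ by $w'=F(w)$. Then at least one of the following holds:*

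- *$W^-(t)\to0$ uniformly;*
- *there are a zero $E\ne0$ of $F$ with $\operatorname{spb}F'(E)\le0$, times $t_n\to\infty$ and points $x_n$ such that $W^+(t_n,\cdot)\ge E-\frac1n\mathbf 1$ on $B_n(x_n)$.*

**Corollary 3.** *Let $f\in C^2$ vanish at $0<\theta<1$, with $f<0$ on $(0,\theta)\cup(1,\infty)$ and $f>0$ on $(\theta,1)$. Assume $f'(0)<0<f'(\theta)$ and $\int_0^1f>0$. For $u_t=\Delta u+f(u)$ in $\mathbb R^N$, every monotone family of bounded nonnegative data with $\limsup_{|x|\to\infty}u_0^\lambda<\theta$ has a sharp threshold between uniform convergence to $0$ and locally uniform convergence to $1$.*

Finally, consider the radial model of [5]. The equation for $v$ in (1) holds in $\mathbb R^N$, the equation for $u$ holds for $|x|<h(t)$, and
$$u=0\ \text{ for }|x|\ge h(t),\qquad h'(t)=-\mu\,\partial_{|x|}u(t,h(t)),\qquad h(0)=h_0. \tag{3}$$
Fix radial data $u_0\in C^2(\overline B_{h_0})$ and $v_0\in C_b^2(\mathbb R^N)$, with $u_0>0$ in $B_{h_0}$, $u_0=0$ on $\partial B_{h_0}$, and $\inf v_0>0$.

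**Theorem 4.** *There is $\mu^*\in[0,\infty]$ with the following properties.*

- *If $0<\mu<\mu^*$, then $h$ is bounded and $(u,v)\to(0,1)$ uniformly.*
- *If $\mu>\mu^*$, invasion occurs.*
- *If $\mu=\mu^*\in(0,\infty)$, neither extinction nor invasion occurs, $h(t)\to\infty$, and $h'(t)\to0$.*

*Moreover, $\mu^*<\infty$ if and only if the solution of (1) with the same data invades.*

I do not prove that threshold solutions converge to steady states.

### Method

Du and Lin [5] obtain their dichotomy by combining the competitive order with a limiting argument. They pass to limit solutions and identify them using the maximum principle and the kinetic ODE. Their sharp criterion uses the linear instability of the native state, which fails under strong competition.

We also use the competitive order, but study the *normalized gap between ordered solutions*. A non-sharp threshold would give an infinite ordered chain of threshold solutions, and some gaps in that chain must be small. In the limit they produce a solution of the linearized system that is bounded below wherever the underlying solution is not small. A Liouville theorem then forces the underlying solution to be a nonzero equilibrium that is not linearly unstable.

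Using derivatives to detect instability is a classical idea; see Kishimoto–Weinberger [15] and, for threshold solutions, Poláčik [19].

## 2. Setting and three lemmas

In Sections 2–4 we assume $F(0)=0$ and $\operatorname{spb}F'(0)<0$. We also assume that $F'$ is cooperative on a compact box $Q$ containing all sufficiently small nonnegative vectors. Solutions of (2) take values in $Q$.

Put $\zeta=-F'(0)^{-1}\mathbf 1\gg0$ and $\|w\|=\max_i|w_i|/\zeta_i$. Fix small $\delta,\gamma>0$ such that $\delta\zeta\in Q$ and
$$F'(w)\zeta\le-\gamma\zeta\qquad\text{for }\|w\|\le\delta. \tag{4}$$
In particular, $\delta\zeta$ is a supersolution. Write $\Pi=(-\infty,0)\times\mathbb R^N$.

We use standard parabolic estimates and maximum principles. Recall that, in a comparison argument, the differential inequality for a component of the difference is needed only where that component has the wrong sign.

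Let $W$ be bounded and uniformly continuous for $t\ge1$. A *limit* of $W$ is a locally uniform limit of $W(t_n+\cdot,x_n+\cdot)$ with $t_n\to\infty$. The set $\Omega(W)$ of all limits is compact in the locally uniform topology and invariant under space-time translations. If $W$ solves (2), its limits are entire solutions.

Let $\Omega_c(W)$ be the set of limits obtained with $|x_n|\le ct_n$. We call $W$ *$c$-confined* if, for some $\varepsilon>0$,
$$\sup_{\left||x|-ct\right|\le\varepsilon t}\|W(t,x)\|\to0\qquad(t\to\infty).$$

**Lemma 2.1.** *Let $Y:(-\infty,T)\times\mathbb R^N\to\mathbb R^m$ be continuous and bounded above. Suppose that whenever $Y_i/\zeta_i=\max_jY_j/\zeta_j>0$ at a point, $Y_i$ is $C^{1,2}$ nearby and $(\partial_t-d_i\Delta)Y_i\le-\gamma Y_i$ at that point. Then $Y\le0$.*

*Proof.* Fix $t_0<T$ and $\varepsilon>0$. The function $Y_i/\zeta_i-\varepsilon(|x|^2+t_0-t)$ attains its maximum over $i$, $x$ and $t\le t_0$. If this maximum is positive, then at the maximum point $\partial_tY_i\ge-\varepsilon\zeta_i$ and $\Delta Y_i\le2N\varepsilon\zeta_i$. Hence $\gamma Y_i/\zeta_i\le\varepsilon(1+2Nd_i)$ there. So the maximum is at most $C\varepsilon$. Let $\varepsilon\to0$. ∎

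The required inequality holds if $(\partial_t-d_i\Delta)Y_i=(AY)_i$ at the point, with $A$ cooperative and $A\zeta\le-\gamma\zeta$. This has two consequences for a solution $V$ of (2) on $(-\infty,T)\times\mathbb R^N$.

**(M1)** If $\|V\|\le\delta$ everywhere, then $V=0$. (Take $Y=\pm V$ and $A=\int_0^1F'(sV)\,ds$.)

**(M2)** Suppose $Y$ is bounded above and solves
$$Y_t=D\Delta Y+F'(V)Y. \tag{5}$$
If $Y\le0$ wherever $\|V\|>\delta$, then $Y\le0$ everywhere.

The next lemma is a form of the Harnack inequality for cooperative systems; compare [10].

**Lemma 2.2.** *Let $Z^n\ge0$ solve $Z_t=D\Delta Z+A^nZ$ in $(-L_n,0]\times B_{L_n}$, where $L_n\to\infty$. Suppose the $A^n$ are continuous, cooperative and uniformly bounded, and converge locally uniformly on $\{t\le0\}$ to $A$, with $A(0,0)$ irreducible.*

*If $\min_iZ_i^n(0,0)$ is bounded, then $Z^n$ is locally bounded in $\Pi$, and a subsequence converges there to a solution of $Z_t=D\Delta Z+AZ$. If $\min_iZ_i^n(0,0)\to0$, then $Z^n\to0$ locally uniformly in $\Pi$.*

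*Proof.* Take $K\ge\sup|A^n_{ii}|$, and let $G$ be the Dirichlet kernel of $\partial_t-d_i\Delta+K$ in a ball $B_L$. For $s<t\le0$ and large $n$,
$$Z_i^n(t,x)\ge\int_{B_L}G(t-s,x,y)Z_i^n(s,y)\,dy+\sum_{j\ne i}\int_s^t\!\!\int_{B_L}G(t-\tau,x,y)(A^n_{ij}Z^n_j)(\tau,y)\,dy\,d\tau .$$

Call $i$ *good* if, for each $\varepsilon>0$, the minimum of $Z_i^n$ on $[-\varepsilon,0]\times\overline B_1$ is bounded in $n$. After splitting the sequence into at most $m$ subsequences, we may assume that some index is good.

Suppose $i$ is good. Since $G$ is positive and $L$ is arbitrary, the inequality bounds $Z_i^n$ and $A^n_{ij}Z_j^n$, $j\neq i$, in $L^1_{\rm loc}(\Pi)$. Therefore $j$ is good whenever $A_{ij}(0,0)>0$. By irreducibility, every index is good.

Thus $Z^n$ is bounded in $L^1_{\rm loc}(\Pi)$. As $|Z^n_t-D\Delta Z^n|\le C|Z^n|$, the usual interior bootstrap for the heat equation gives local uniform bounds and compactness. For the last assertion, divide $Z^n$ by $\min_iZ_i^n(0,0)+1/n$. ∎

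**Lemma 2.3.** *Let $g:[T,\infty)\to(0,\infty]$ be bounded away from zero on bounded intervals, with $\ell=\liminf_{t\to\infty}g(t)<\infty$. Then there are $t_n\to\infty$ such that $g(t_n)\to\ell$ and $g\ge g(t_n)/2$ on $[t_n/2,t_n]$.*

*Proof.* If $\ell>0$, take a tail of any sequence realizing the lower limit. If $\ell=0$, choose $t_n\in[T,n]$ with $g(t_n)\le2\inf_{[T,n]}g$. Then $g(t_n)\to0$, which forces $t_n\to\infty$. ∎

## 3. The main argument

Call a set $\mathcal K$ of nonnegative entire solutions of (2) *admissible* if it is compact and translation invariant, and $F'(V(t,x))$ is irreducible whenever $V\in\mathcal K$ and $\|V(t,x)\|\ge\delta$.

**Theorem 3.1 (Liouville theorem).** *Let $\mathcal K$ be admissible and let $V\in\mathcal K$, with $V\not\equiv0$ in $\Pi$. Suppose (5) has a solution $Z\ge0$ in $\Pi$ such that $Z\ge\mathbf 1$ wherever $\|V\|>\delta$. Then $V$ is a constant $E$, and $\operatorname{spb}F'(E)\le0$.*

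No upper bound on $Z$ is assumed.

*Proof.* **Step 1: comparing $Z$ with a derivative.** Let $\partial$ be a spatial directional derivative or $\pm\partial_t$. Then $\partial V$ is a bounded solution of (5). By (M1), the set $O=\Pi\cap\{\|V\|>\delta\}$ is nonempty. Put
$$\sigma=\max_i\sup_O\frac{\partial V_i}{Z_i}<\infty.$$
By (M2), $\partial V\le\max(\sigma,0)Z$ in $\Pi$.

Suppose $\sigma>0$. Choose $i$ and $(t_n,x_n)\in O$ along which the quotient tends to $\sigma$. Since $\partial V$ is bounded, so is $Z_i(t_n,x_n)$. Hence the nonnegative solution $Y=\sigma Z-\partial V$ satisfies $Y_i(t_n,x_n)\to0$.

Along a subsequence, $V(t_n+\cdot,x_n+\cdot)\to\tilde V\in\mathcal K$ in $C^1_{\rm loc}$, with $\|\tilde V(0,0)\|\ge\delta$. Lemma 2.2 gives $Y(t_n+\cdot,x_n+\cdot)\to0$ in $\Pi$. That is,
$$\partial\tilde V=\lim_{n\to\infty}\sigma Z(t_n+\cdot,x_n+\cdot)\qquad\text{in }\Pi. \tag{6}$$

**Step 2: $V$ is independent of $x$.** Take $\partial=\partial_e$ and suppose $\sigma>0$. By (6), in $\Pi$ we have $\partial_e\tilde V\ge0$ everywhere, and $\partial_e\tilde V\ge\sigma\mathbf 1$ wherever $\|\tilde V\|>\delta$.

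By (M1), $\|\tilde V\|>\delta$ at some point of $\Pi$. As $\tilde V$ is nonnegative and nondecreasing in direction $e$, this inequality persists along the ray from that point in direction $e$. So $\tilde V$ is unbounded on the ray, a contradiction.

Hence $\sigma\le0$, and $\partial_eV\le0$ in $\Pi$. Since $e$ is arbitrary, $V=V(t)$.

**Step 3: $V$ is constant.** Choose $t_1<0$ with $\|V(t_1)\|>\delta$. The box $[0,\delta\zeta]$ is forward invariant for the ODE, so $\|V(t)\|>\delta$ for all $t\le t_1$. After a time translation we may therefore assume $Z\ge\mathbf 1$ throughout $\Pi$.

Apply Step 1 with $\partial=\pm\partial_t$. If $\sigma>0$, then (6) gives $\partial\tilde V\ge\sigma\mathbf 1$ throughout $\Pi$, contradicting boundedness. So $V_t=0$ and $V\equiv E$.

**Step 4: stability.** Since $Z(-1-\tau,\cdot)\ge\mathbf 1$, comparison gives $Z(-1,0)\ge e^{\tau F'(E)}\mathbf 1$ for every $\tau>0$. This comparison needs only $Z\ge0$. The nonnegative matrices $e^{\tau F'(E)}$ are therefore bounded, so $\operatorname{spb}F'(E)\le0$. ∎

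**Proposition 3.2 (ordered chains).** *Let $\mathcal K$ be admissible. Let $W^1\le W^2\le\cdots$ take values in $Q$, each being uniformly continuous for $t\ge1$. Put*
$$C_k(t)=\{x:\ |x|\le ct,\ \|W^k(t,x)\|\ge\delta\}.$$
*Assume that for every $k$:*

1. *$W^k$ is $c$-confined and $\Omega_c(W^k)\subset\mathcal K$.*
2. *For each $L$, all sufficiently large $t$ and all $x\in C_k(t)$, both $W^k$ and $W^{k+1}$ solve (2) in $(t-L,t]\times B_L(x)$, and $W^k(t,x)\ll W^{k+1}(t,x)$.*

*If $\Omega_c(W^1)\ne\{0\}$, then $\mathcal K$ contains a constant $E\ne0$ with $\operatorname{spb}F'(E)\le0$.*

*Proof.* The set $C_1(t)$ is nonempty for arbitrarily large $t$. Otherwise, by confinement, every element of $\Omega_c(W^1)$ would have norm at most $\delta$ everywhere, and would vanish by (M1).

Elements of $\mathcal K$ are nonnegative, so $W^1\gg-\delta\zeta$ on $|x|\le ct$ for large $t$. For such $t$, we have $C_1(t)\subset C_k(t)$ for all $k$.

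With the convention $\min\emptyset=\infty$, define
$$g_k(t)=\min_{x\in C_k(t)}\min_i\,(W_i^{k+1}-W_i^k)(t,x),\qquad \ell_k=\liminf_{t\to\infty}g_k(t).$$
For large $t$ and $x\in C_1(t)$, telescoping gives
$$\sum_{k=1}^Kg_k(t)\le W_1^{K+1}(t,x)-W_1^1(t,x)\le\operatorname{diam}Q.$$
Hence $\sum_k\ell_k<\infty$, and so $\ell_k\to0$.

By hypothesis 2 and compactness, $g_k$ is bounded away from zero on bounded subintervals of some half-line. By Lemma 2.3, we can choose arbitrarily large $t_k$ with
$$0<\varepsilon_k:=g_k(t_k)\le\ell_k+1/k,\qquad g_k\ge\varepsilon_k/2\ \text{ on }[t_k-k,t_k].$$
Let $x_k\in C_k(t_k)$ attain the minimum, and put $P_k=(t_k-k,t_k]\times B_k(x_k)$. By the two hypotheses, we may take $t_k$ so large that:

- $W^k$ and $W^{k+1}$ solve (2) in $P_k$;
- every $(t,x)\in P_k$ with $\|W^k(t,x)\|\ge\delta$ has $x\in C_k(t)$;
- $W^k(t_k+\cdot,x_k+\cdot)$ is within $1/k$ of an element of $\mathcal K$ on $[-k,k]\times B_k$.

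Along a subsequence, these translates of $W^k$ converge to some $V\in\mathcal K$ with $\|V(0,0)\|\ge\delta$. The same translates of $W^{k+1}$ converge on $\{t\le0\}$ to some $\hat V$. The functions
$$Z^k=\frac2{\varepsilon_k}(W^{k+1}-W^k)(t_k+\cdot,x_k+\cdot)$$
are nonnegative and satisfy $\min_iZ^k_i(0,0)=2$. They solve linear cooperative systems whose matrices converge to
$$A=\int_0^1F'\big(V+s(\hat V-V)\big)\,ds.$$
The matrix $A(0,0)$ is irreducible, because the integrand is cooperative, continuous in $s$, and irreducible at $s=0$.

By Lemma 2.2, a subsequence of $Z^k$ converges in $\Pi$ to some $Z\ge0$. Since $\varepsilon_k\to0$, it follows that $\hat V=V$, so $Z$ solves (5). The lower bound on $g_k$ gives $Z\ge\mathbf 1$ wherever $\|V\|>\delta$. Theorem 3.1 completes the proof. ∎

## 4. Cooperative systems and the scalar equation

**Lemma 4.1.** *Let $w(t)\in Q$ solve $w'=F(w)$ and tend to $0$. If $W$ solves (2) and $W_0\le w(0)$ outside a ball, then for some $C,c_0>0$,*
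$$W(t,x)\le w(t)+Ce^{c_0t-|x|}\mathbf 1. \tag{7}$$
*If the limits of $W$ are nonnegative, then $W\to0$ uniformly on $|x|\ge(c_0+1)t$. In particular, $W$ is $(c_0+2)$-confined.*

*Proof.* The difference $W-w$ solves a linear cooperative system whose matrix satisfies $A\mathbf 1\le K\mathbf 1$ for some $K>0$. With $c_0=K+\max_id_i$, the function $Ce^{c_0t-x\cdot e}\mathbf 1$ is a supersolution for each unit vector $e$. For large $C$, independent of $e$, it dominates $W-w$ initially. ∎

**Lemma 4.2.** *Let $W^+$ be $c$-confined. There is $T_0$ with the following property. If a solution $W\le W^+$ has nonnegative limits, and $W(T,\cdot)\le\delta\zeta$ on $\overline B_{cT}$ for some $T\ge T_0$, then $\Omega_c(W)=\{0\}$.*

*Proof.* Choose $T_0$ so that $W^+\le\delta\zeta$ in the confining annulus for $t\ge T_0$. Comparison gives $W\le\delta\zeta$ for $t\ge T$ and $|x|\le ct$. Apply (M1) to the limits. ∎

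**Proof of Theorem 2.** Take $Q=[0,M]$, and let $W^k$ be the solution with initial datum
$$W_0^k=W_0^+-\tfrac1k(W_0^+-W_0^-). \tag{8}$$
Then $W^1=W^-$. By the strong maximum principle, $W^k\ll W^{k+1}$ for $t>0$. Lemma 4.1 gives $c$ such that all these solutions are $c$-confined and tend to zero uniformly on $|x|\ge ct$.

Let $\mathcal K$ consist of the entire solutions with values in $Q$ that lie below some element of $\Omega(W^+)$. This set is admissible and contains each $\Omega_c(W^k)$. If $W^-$ does not tend uniformly to zero, Proposition 3.2 gives the required constant $E$ below an element of $\Omega(W^+)$. ∎

**Proof of Corollary 3.** By Aronson–Weinberger [2], there are $\varepsilon,R>0$ such that every bounded nonnegative solution that exceeds $1-\varepsilon$ on a ball of radius $R$ at some time converges locally uniformly to $1$.

The only positive zero of $f$ with $f'\le0$ is $1$. So, by Theorem 2, if $\lambda<\lambda'$ then $u^\lambda$ goes extinct or $u^{\lambda'}$ invades. Let $\lambda^*$ be the supremum of the extinction parameters, or $0$ if there are none. Then extinction holds below $\lambda^*$ and invasion holds above it.

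At each positive time, solutions depend locally uniformly continuously on $\lambda$. The invasion set is therefore open by the criterion just quoted. The extinction set is open by Lemma 4.2, taking for $W^+$ the solution with a larger parameter. Hence neither set contains $\lambda^*$ when $0<\lambda^*<\infty$. ∎

## 5. The competition system

Put $W=(p,q)=(u,1-v)$. Then (1) becomes (2), with $D=\operatorname{diag}(1,d)$ and
$$F(p,q)=\big(p(1-a-p+aq),\ r(1-q)(bp-q)\big),\qquad
F'=\begin{pmatrix}1-2u-av&au\\ rbv&r(1-2v-bu)\end{pmatrix}.$$
We keep writing $u,v$ for the densities associated with any such vector function. Take $Q=[0,M]\times[1-M,1]$ with $M$ large. Comparison with logistic ODEs gives $u,v\le1+o(1)$ uniformly as $t\to\infty$. Thus all limits take values in $[0,1]^2$.

The zeros of $F$ are $0$, $\mathbf 1$, the empty state $(0,1)$, and the coexistence state $E^*$, with $0\ll E^*\ll\mathbf 1$. The first two are linearly stable. The state $E^*$ is a saddle because $ab>1$, and its positive eigenvalue has an eigenvector $\psi\gg0$. We take $\delta$ so small that $\delta\zeta\ll E^*$.

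Comparison with a true solution $W$ remains valid for bounded barriers $\tilde W$ that leave $Q$. Indeed, $F(\tilde W)-F(W)=A(\tilde W-W)$ for a bounded matrix $A$ whose off-diagonal entries are $au$ and $rbv$, evaluated at $W$.

Let $\varphi_L$ be the principal Dirichlet eigenfunction of $-\Delta$ in $B_L$, with eigenvalue $\nu_L$. We normalize $\varphi_L(0)=1$ and extend it by zero.

### 5.1. The dichotomy

The matrix $F'$ is reducible where $uv=0$, so admissibility needs proof.

**Lemma 5.1.** *Under (A) or (B), there is $c$ such that $W$ is $c$-confined and $u\to0$ uniformly on $|x|\ge ct$. The same $c$ works for every solution below $W$.*

*Proof.* Under (A), use Lemma 4.1. Under (B), comparison gives $u\le Ce^{2t-|x|}$. Choose an interval $I=[c-2\varepsilon,c+2\varepsilon]\subset(2,2\sqrt{dr})$. Then choose $\kappa>0$ and $L$ such that
$$r(1-2\kappa)\ge s^2/(4d)+d\nu_L\qquad(s\in I).$$
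For some $T>0$, we have $bu\le\kappa$ in $B_L(ste)$ whenever $t\ge T$, $s\in I$ and $|e|=1$. For small $\eta_0>0$, independent of $s$ and $e$, the function
$$\eta_0\exp\!\big(-s\,e\cdot y/(2d)\big)\varphi_L(y),\qquad y=x-ste,$$
is at most $\kappa$, is a subsolution of the $v$-equation, and lies below $v$ at time $T$.

Hence $v\ge\eta_0$ for $t\ge T$ and $|x|/t\in I$. Every limit centred in $\left||x|-ct\right|\le\varepsilon t$ thus has $u\equiv0$ and $v\ge\eta_0$. Comparison with the logistic ODE gives $v\equiv1$.

The last assertion follows from comparison and the nonnegativity of limits. ∎

**Lemma 5.2.** *There is $\eta>0$ such that, for every $c$ and every $c$-confined solution $W$ of (1), all elements of $\Omega_c(W)$ satisfy $u+v\ge\eta$.*

*Proof.* Let $g(t)=\min_{|x|\le ct}(u+v)>0$ and $\ell=\liminf_{t\to\infty} g$. By confinement, elements of $\Omega_c(W)$ satisfy $u+v\ge\min(\ell,1)$.

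Suppose there are solutions $(u_k,v_k)$ with $\ell_k\to0$. Lemma 2.3 and confinement give points $(t_k,x_k)$ such that $\varepsilon_k=(u_k+v_k)(t_k,x_k)\to0$ and
$$u_k+v_k\ge\varepsilon_k/2,\qquad u_k,v_k\le2\qquad\text{in }(t_k-k,t_k]\times B_k(x_k).$$
Apply the scalar case of Lemma 2.2 to the translates of $u_k/\varepsilon_k$ and of $v_k/\varepsilon_k$. We obtain $\hat u,\hat v\ge0$ in $\Pi$ with
$$\hat u_t=\Delta\hat u+\hat u,\qquad \hat v_t=d\Delta\hat v+r\hat v,\qquad \hat u+\hat v\ge\tfrac12.$$
For $\tau\ge1$, the heat kernels give
$$(\hat u+\hat v)(-1,0)\ge C^{-1}\tau^{-N/2}e^{\min(1,r)\tau}\int_{B_1}(\hat u+\hat v)(-1-\tau,y)\,dy.$$
The right side tends to infinity with $\tau$, a contradiction. ∎

Consider an entire solution $V$ with values in $[0,1]^2$ and $u+v\ge\eta$. If $u$ vanishes at a point, then $u\equiv0$ by the strong maximum principle and uniqueness. Then $v\equiv1$, so $V=0$. Likewise, if $v$ vanishes at a point, then $V=\mathbf 1$. This has two consequences.

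First, under (A) or (B), extinction is equivalent to $\Omega_c(W)=\{0\}$, and also to $\|u(t)\|_\infty\to0$.

Second, suppose $\mathbf 1\notin\Omega(W^+)$. Let $\mathcal K(W^+)$ be the set of entire solutions with values in $[0,1]^2$ that satisfy $u+v\ge\eta$ and lie below some element of $\Omega(W^+)$. It is compact and translation invariant, and its nonzero elements have $u,v>0$. Therefore
$$\mathcal K(W^+)\text{ is admissible, and its only possible constants are }0\text{ and }E^*. \tag{9}$$

**Proposition 5.3.** *Let $W_0^-\le W_0^+$ be distinct, with $W_0^+$ satisfying (A) or (B). Then $W^-$ goes extinct or $\mathbf 1\in\Omega(W^+)$.*

*Proof.* We may assume $u_0^-\not\equiv0$ and $\mathbf 1\notin\Omega(W^+)$. Define $W^k$ by (8). Both densities of each $W^k$ are positive for $t>0$, so the strong maximum principle gives $W^k\ll W^{k+1}$.

By Lemmas 5.1 and 5.2, Proposition 3.2 applies with $\mathcal K=\mathcal K(W^+)$. Since $\operatorname{spb}F'(E^*)>0$, (9) forces $\Omega_c(W^-)=\{0\}$. ∎

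### 5.2. Barriers

These barriers follow Fife–McLeod [9]. Let $\Phi$ be the travelling wave in the variables $(p,q)$:
$$D\Phi''+c_*\Phi'+F(\Phi)=0,\qquad\Phi'\ll0,\qquad\Phi(-\infty)=\mathbf 1,\quad\Phi(\infty)=0.$$
Put $\zeta'=-F'(\mathbf 1)^{-1}\mathbf 1\gg0$. Choose a smooth $\rho(\xi)\gg0$ equal to $\zeta'$ for $\xi\le0$ and to $\zeta$ for $\xi\ge1$. After decreasing $\gamma$, there is $\xi_0\ge1$ such that
$$F'(\Phi+z\rho)\rho\le-\gamma\rho\qquad\text{for }|\xi|\ge\xi_0\text{ and all small }|z|. \tag{10}$$

**Lemma 5.4.** *If $c_*>0$ and $\mathbf 1\in\Omega(W)$, then $W$ invades.*

*Proof.* Let $\Psi=\Phi-\kappa\rho$ with $\kappa>0$ small. For $0\le s\le c_*/2$,
$$D\Psi''+s\Psi'+F(\Psi)=(s-c_*)\Phi'-\kappa(D\rho''+s\rho')+F(\Phi-\kappa\rho)-F(\Phi).$$
For $|\xi|\ge\xi_0$, this is at least $\gamma\kappa\rho$, by (10). For $|\xi|\le\xi_0$, it is at least $-\frac{c_*}2\Phi'-O(\kappa)$. So, for fixed small $\kappa$, it is at least $\beta_0\mathbf 1$ on $\mathbb R$ for some $\beta_0>0$.

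Define
$$\underline W_s(t,x)=\Psi(\xi),\qquad\xi=\sqrt{1+|x|^2}-st-R.$$
For $t\ge0$,
$$\partial_t\underline W_s-D\Delta\underline W_s-F(\underline W_s)\le\Big(-\beta_0+C\,\frac{|\Psi'(\xi)|+|\Psi''(\xi)|}{\max(1,\xi+R)}\Big)\mathbf 1.$$
The functions $\Psi'$ and $\Psi''$ are bounded and vanish at $-\infty$. Hence all the $\underline W_s$ are subsolutions once $R$ is large.

They share the initial profile $\underline W_0(x)$, which is itself a stationary subsolution. For some $R'$, it satisfies
$$\underline W_0(0)\gg0,\qquad\sup_x\underline W_0\ll\mathbf 1,\qquad\underline W_0\le-\kappa\zeta/2\ \text{ for }|x|\ge R'.$$
Since $\mathbf 1\in\Omega(W)$, there are $x_0$ and a large time $T$ such that
$$W(T,x_0+\cdot)\gg\max(\underline W_0,0)\ \text{ on }\overline B_{R'},\qquad W(T,\cdot)\ge-\kappa\zeta/2\ \text{ in }\mathbb R^N. \tag{11}$$
Compare with $\underline W_{c_*/2}$. Every limit of $W$ with fixed spatial centre then lies between $\mathbf 1-\kappa\zeta'$ and $\mathbf 1$. For small $\kappa$, the ODE solution starting at $\mathbf 1-\kappa\zeta'$ tends to $\mathbf 1$. So every such limit equals $\mathbf 1$. ∎

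**Lemma 5.5.** *If $c_*\le0$ and (A) holds, then $\mathbf 1\notin\Omega(W)$.*

*Proof.* Put $z=\kappa e^{-\gamma t}$, $\xi=x\cdot e-c_*t-R+Kz$ and $\overline W=\Phi(\xi)+z\rho(\xi)$, where $K\kappa\le1$. Then
$$\overline W_t-D\Delta\overline W-F(\overline W)=-K\gamma z\Phi'+z(\xi_t\rho'-D\rho''-\gamma\rho)-\big[F(\Phi+z\rho)-F(\Phi)\big].$$
For $|\xi|\ge\xi_0$, this is nonnegative by (10). For $|\xi|\le\xi_0$, all terms but the first are $O(z)$, uniformly in $K$. So $\overline W$ is a supersolution if we take $K$ large and then $\kappa$ small.

By (7) and the logistic bound, we can choose $T$, and then $R$, so that $W(T,\cdot)\le\overline W(0,\cdot)$ for every unit vector $e$. Since $c_*\le0$, this gives
$$W(T+t,x)\le\Phi(|x|-R)+Ce^{-\gamma t}\mathbf 1.$$
Every limit is therefore at most $\Phi(-R)\ll\mathbf 1$. ∎

### 5.3. Excluding plateaus

**Lemma 5.6.** *Suppose $\mathbf 1\notin\Omega(W^+)$, and let $w\in\mathcal K(W^+)$ be independent of $x$. Let $V$ be continuous on $\mathbb R\times\mathbb R^N$ with $0\le V\le w$, and suppose each component of $V$ solves its equation wherever it is positive. If $\|V\|\le\delta$ on a fixed half-space for all $t\le0$, then $V(0,\cdot)=0$.*

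*Proof.* We first show $w\le E^*$. A bounded complete orbit of a planar cooperative system converges to an equilibrium in each time direction. By (9), $w(-\infty)$ is $0$ or $E^*$. In the first case, $w=0$. In the second, $w$ equals $E^*$ or lies on its unstable manifold, which is tangent to $\psi$. The branch above $E^*$ tends to $\mathbf 1\notin\mathcal K(W^+)$, so it is excluded. Thus $w\le E^*$.

We now use the hair-trigger argument of [2]. Choose $L$ with $\max(1,d)\,\nu_L<\operatorname{spb}F'(E^*)$. For small $\varepsilon>0$,
$$S_y(x)=E^*-\varepsilon\varphi_L(x-y)\psi$$
is a generalized stationary supersolution, strict in $B_L(y)$, and $S_y\ge\delta\zeta$.

Choose $B_L(y)$ inside the half-space. Then $V(t,\cdot)\le S_y$ for all $t\le0$. The solution starting from $S_y$ decreases to a steady state $S$, with $0\le S\ll E^*$. Comparison from arbitrarily early times gives $V(0,\cdot)\le S$.

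Slide $y$. Contact between $S$ and $S_y$ is impossible in $B_L(y)$ by strictness, and impossible elsewhere because $S\ll E^*$. Thus $S\le S_y$ for all $y$, so $S\le E^*-\varepsilon\psi$. The ODE solution starting at $E^*-\varepsilon\psi$ decreases to $0$. Hence $S=0$. ∎

### 5.4. Proof of Theorem 1

**Part 1.** The dichotomy follows from Proposition 5.3 and Lemma 5.4. Along a monotone family, the extinction set is open by Lemma 4.2.

The invasion set is open by (11). Indeed, the first condition in (11) is stable under locally uniform perturbations. The second holds for all $\lambda$ once $T$ is large, by the logistic bound. The threshold statement now follows as in Corollary 3.

**Part 2.** Suppose $\|u(t_n)\|_\infty\to0$ for some $t_n\to\infty$. Every element of $\Omega_c(W)$ obtained along these times has $u(0,\cdot)=0$, and so vanishes. Hence $W(t_n,\cdot)\le\delta\zeta$ on $\overline B_{ct_n}$ for large $n$. Lemma 4.2 gives extinction, a contradiction.

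Now let $W_0\ge0$ be supported in $B_{R_0}$. We use Jones's reflection argument [13]. If $|x|>|y|+2R_0$, this ball lies on the same side as $y$ of the hyperplane bisecting $x$ and $y$. Comparing $W$ with its reflection gives
$$W(t,x)\le W(t,y)\qquad\text{for }|x|>|y|+2R_0. \tag{12}$$

Suppose uniform decay fails. Then there is $0<\delta'\le\delta$ such that, for each $n$, there is a first time $t_n\ge1$ at which $\|W(t_n,x_n)\|\ge\delta'$ for some $|x_n|\ge n$. By (7) with $w=0$, these first times exist, $t_n\to\infty$, and $|x_n|\le ct_n$ for large $n$.

Pass to a limit $V$ along $(t_n,x_n)$, with $x_n/|x_n|\to e$. Then $V(0,0)\ne0$, and $\|V\|\le\delta$ for $t\le0$ and $x\cdot e\ge0$. Since $W$ does not invade, $\mathbf 1\notin\Omega(W)$ and $V\in\mathcal K(W)$.

By (12), $V(t,x)\le V(t,y)$ whenever $(x-y)\cdot e>2R_0$. Consequently, as $s\to\infty$, $V(t,x-se)$ converges to the componentwise supremum $w(t)=\sup_yV(t,y)$. Thus $w\in\mathcal K(W)$. Lemma 5.6 gives $V(0,0)=0$, a contradiction.

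**Part 3.** Add the indicator function of $B_1$ to $u_0$, and call the resulting solution $W^+$. By Lemma 5.5, $\mathbf 1\notin\Omega(W^+)$. Proposition 5.3 gives extinction of $W$. ∎

For example, when $c_*>0$, the family $(u_0,v_0)=(1_{B_\lambda},1-1_{B_\lambda})$ has a unique critical radius $0<\lambda^*<\infty$. Extinction holds at $\lambda=0$, and $W_0\ge\underline W_0$ for large $\lambda$.

## 6. The free boundary problem

We use the following results of [5, §2], which hold for all positive coefficients.

- The solution is global, and $u,v$ are bounded independently of $\mu$.
- We have $0<h'\le C\mu$.
- Both $W^\mu=(u,1-v)$ and $h$ are nondecreasing in $\mu$, and depend continuously on $\mu$ on bounded time intervals.

Flatten the boundary with the variable $|x|-h(t)$. The $L^p$ estimates give uniform $C^{(1+\alpha)/2,1+\alpha}$ bounds for $u$ up to the boundary, for fixed $\mu$ and $t\ge1$. So $h'$ is uniformly continuous, and the Stefan condition passes to limits.

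In the sense of distributions on $\mathbb R^N$ (compare [4]),
$$\partial_t\big(u+\mu^{-1}1_{\{|x|<h(t)\}}\big)=\Delta u+u(1-u-av). \tag{13}$$
Let $W^\infty$ be the solution of (1) with the same data. By comparison, $W^\mu\le W^\infty$. Lemma 4.1 gives a single $c$ such that every $W^\mu$ is $c$-confined and tends to zero uniformly on $|x|\ge ct$.

**Step 1: a lower bound on $u+v$.** Take $L$ with $d\nu_L\le r/2$, and put $\eta_1=\min(\inf v_0,1/2)$. If $|y|\ge h(t)+L$, then $u=0$ in $B_L(y)$ up to time $t$. Comparison with $\eta_1\varphi_L(\cdot-y)$ gives $v(t,y)\ge\eta_1$.

Since $v_t\ge d\Delta v-Cv$, it follows that, for each $R$, $v$ has a positive lower bound on $\{t\ge1,\ |x|\ge h(t)-R\}$, independent of $\mu$.

Now repeat the proof of Lemma 5.2 with $\mu$ in a bounded interval. The points where $u+v\to0$ satisfy $h(t_k)-|x_k|\to\infty$. As $h'$ is bounded, (1) holds in backward cylinders of diverging size about them, so that proof applies. Hence, for $\mu$ in a bounded interval, there is $\eta>0$ such that all limits satisfy $u+v\ge\eta$.

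We use this $\eta$ in the definition of $\mathcal K(\cdot)$. As before, a limit with $u\equiv0$ is zero.

**Step 2: $h$ is bounded if and only if $W\to0$ uniformly.** This is the argument of [5]. If $h$ is bounded, then $h'\to0$. Every limit of time translates of $u$ has zero Dirichlet and Neumann data on $\partial B_{h(\infty)}$, and so vanishes by Hopf's lemma. Step 1 then gives $W\to0$ uniformly.

Conversely, if $W\to0$ uniformly, then eventually $1-u-av<0$. By (13), $\int u+\mu^{-1}|B_{h(t)}|$ is eventually nonincreasing, so $h$ is bounded.

**Step 3: the solution is small near a non-invading front.** Suppose $h\to\infty$ and $\mathbf 1\notin\Omega(W)$. We claim that
$$h'(t)\to0,\qquad\sup_{|x|\ge h(t)-R}\|W(t,x)\|\to0\quad\text{for every }R. \tag{14}$$

Limits with $|x_n|-h(t_n)\to\infty$ vanish by Step 1. It therefore suffices to consider a limit $V$ with $x_n=h(t_n)e_1$. It depends only on $t$ and $z=x_1$. It solves the one-dimensional free boundary problem for all $t\in\mathbb R$, with a nondecreasing boundary $z=H(t)$ and $H(0)=0$. We must show that $V(0,\cdot)=0$.

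We first prove that, for every $\lambda\in\mathbb R$,
$$\sup_{z\ge\lambda}\|V(t,z)\|\to0\qquad(t\to-\infty). \tag{15}$$
Take a limit of translates of $V$ centred at $s_n\to-\infty$, $z_n\ge\lambda$. If $z_n-H(s_n)\to\infty$, it has $u\equiv0$. Otherwise $H(-\infty)$ is finite, and along a subsequence the limit has a fixed boundary on which $u=u_z=0$. Hopf's lemma again gives $u\equiv0$. Step 1 now yields (15).

Next we show that $V$ is nonincreasing in $z$. Put $V^\lambda(t,z)=V(t,2\lambda-z)$. Let $Y=V-V^\lambda$ for $z>\lambda$, and $Y=0$ for $z\le\lambda$. Where $Y_i>0$, both $V_i$ and $V_i^\lambda$ satisfy the $i$-th equation. For $i=1$, this is because $u(t,z)>0$ forces $2\lambda-z<z<H(t)$.

By (15), there is $T_\lambda$ such that $\|V\|\le\delta$ for $z\ge\lambda$ and $t<T_\lambda$. At such a point, if $Y_i/\zeta_i=\max_jY_j/\zeta_j>0$, cooperativity and (4) give
$$F_i(V)-F_i(V^\lambda)\le F_i(V)-F_i\big(\min(V,V^\lambda)\big)\le-\gamma Y_i.$$
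Lemma 2.1 gives $Y\le0$ for $t<T_\lambda$, and ordinary comparison extends this to all $t$. Since $\lambda$ is arbitrary, $V$ is nonincreasing in $z$.

Thus $V\le w(t):=V(t,-\infty)$, and $w\in\mathcal K(W)$. Also $\|V\|\le\delta$ for $t\le0$ and $z\ge z_0$, for some $z_0$, because limits far ahead of the free boundary vanish. Lemma 5.6 gives $V(0,\cdot)=0$, and hence $H'(0)=0$. This proves (14).

**Step 4: the dichotomy.** Let $\mu^-<\mu^+$. Suppose that $W^{\mu^-}$ does not tend uniformly to zero and that $\mathbf 1\notin\Omega(W^{\mu^+})$. Put $\mu_k=\mu^+-(\mu^+-\mu^-)/k$ and $W^k=W^{\mu_k}$.

By Step 2, each $h_k$ tends to infinity, so (14) holds for each $W^k$. Every limit of $W^k$ is therefore an entire solution of (1), and belongs to $\mathcal K(W^{\mu^+})$. Moreover, the distance from $C_k(t)$ to $\{|x|\ge h_k(t)\}$ tends to infinity. Since $h_k'$ is bounded and $h_k\le h_{k+1}$, the cylinder condition in Proposition 3.2 holds.

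It remains to check that $W^k\ll W^{k+1}$ for $|x|<h_k(t)$. Both couplings are positive in this region. If equality held in one component at a point, the strong maximum principle would give $W^k=W^{k+1}$ in the region at all earlier times. Then $h_k=h_{k+1}$ at those times, and (3) would give $\mu_k=\mu_{k+1}$, which is false.

Proposition 3.2 now contradicts (9). Hence $W^{\mu^-}\to0$ uniformly or $\mathbf 1\in\Omega(W^{\mu^+})$.

**Step 5: invasion.** Suppose $\mathbf 1\in\Omega(W^\mu)$. Then $\mathbf 1\in\Omega(W^\infty)$, so $c_*>0$ by Lemma 5.5. Also (11) holds for $W^\mu$, for some $T$ and $x_0$.

Condition (11) implies invasion for the free boundary problem too. It places $\overline B_{R'}(x_0)$ inside $B_{h(T)}$, and the first component of $\underline W_0(\cdot-x_0)$ is negative outside that ball. So comparison gives $W^\mu(t,x_0+\cdot)\ge\underline W_0$ for $t\ge T$. By Step 2, $h\to\infty$.

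Every limit centred at $x_0$ is thus an entire solution of (1) lying above $\underline W_0$ at all times. Comparison with $\underline W_{c_*/2}$, started at arbitrarily early times, shows that it is at least $\mathbf 1-\kappa\zeta'$. Hence it equals $\mathbf 1$.

**Step 6: conclusion.** Steps 2, 4 and 5 give $\mu^*$ and the first two alternatives of Theorem 4. The invasion set is open by (11). The extinction set is open by the proof of Lemma 4.2 with $W^+=W^\infty$. That proof applies because comparison and Lemma 2.1 need the equation for $u$ only where $u>0$.

So neither outcome occurs at $\mu^*\in(0,\infty)$. Steps 2, 3 and 5 then give $h\to\infty$ and $h'\to0$ at this value.

If $\mu^*<\infty$, then $W^\infty$ invades by comparison. Conversely, let $\mu\to\infty$. By (13), the monotone limit of $W^\mu$ is a bounded weak solution of (1) with the given data, and so equals $W^\infty$. Since $u^\infty>0$, we get $h(t)\to\infty$ as $\mu\to\infty$ for each $t>0$. Interior estimates make the convergence locally uniform for $t>0$.

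If $W^\infty$ invades, then $c_*>0$ and $W^\infty$ satisfies (11) at a large time. So does $W^\mu$ for large $\mu$, and therefore $\mu^*<\infty$. This proves Theorem 4. ∎

For other competition regimes, the speed of invasion in the free boundary model is determined in [8] and [20]. That question is not addressed here.
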